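# A short proof of blow-up for the corotational stochastic harmonic map flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hocquet proved that non-degenerate corotational noise makes the harmonic map flow from the disc to the sphere blow up before any prescribed time with positive probability, from any initial datum. We give a short self-contained proof. It applies one explicit barrier twice, on an event defined by two inequalities for the noise. In a final section, not needed for that proof, the same barrier shows that any nonzero noise suffices and that blow-up eventually occurs almost surely.

## 1. Introduction

### The theorem

A corotational map from the unit disc $\mathbb D$ to $\mathbb S^2$ has the form
$$u=\Big(\frac{x}{r}\sin h(r),\ \cos h(r)\Big),\qquad r=|x|.$$
The stochastic harmonic map flow of [H] is the evolution
$$dh=\Big(h_{rr}+\frac{h_r}{r}-\frac{\sin 2h}{2r^2}\Big)dt+\phi\,dW,\qquad h(t,0)=h(t,1)=0,$$
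where $W$ is a cylindrical Wiener process on $H=L^2((0,1),r\,dr)$. Write the drift as $Ah+b(h)$, with
$$A=\partial_r^2+\frac1r\partial_r-\frac1{r^2},\qquad b(h)=\frac{2h-\sin 2h}{2r^2}.$$
The operator $A$ is self-adjoint on $H$. It has the orthogonal eigenbasis $e_j=J_1(x_jr)$ and eigenvalues $-x_j^2$, where $x_1<x_2<\cdots$ are the positive zeros of the Bessel function $J_1$. Put $S(t)=e^{tA}$ and $V_\gamma=D((-A)^{\gamma/2})$.

Throughout, $2<\beta<4$, $h_0\in V_\beta$, and $\phi:H\to V_\beta$ is Hilbert–Schmidt. These are the hypotheses of [H] in scalar form, except that [H] asks for slightly more regularity of $\phi$. The Gaussian process
$$Z(t)=\int_0^tS(t-s)\phi\,dW(s)$$
has continuous paths in $V_\beta$ [DZ, Ch. 5]. The flow $u$ built in [H] is the corotational map whose angle is the maximal solution $h\in C([0,\tau);V_\beta)$ of
$$h(t)=S(t)h_0+\int_0^tS(t-s)\,b(h(s))\,ds+Z(t).\tag{1}$$
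We construct this solution afresh in Section 2.

**Theorem 1** (Hocquet [H, Theorem 1.2]). *Suppose that $\ker\phi^*=\{0\}$, that is, $\phi$ has dense range in $V_\beta$. Then, for every $h_0\in V_\beta$ and every $T>0$,*
$$\mathbb P(\tau\le T)>0 .$$
*Moreover, almost surely on $\{\tau<\infty\}$,*
$$\limsup_{t\uparrow\tau}\|u(t)\|_{W^{\gamma,2}(\mathbb D)}=\infty\quad\text{for every }\gamma>2.\tag{2}$$

The norm of the space $\mathscr H^\gamma$ used in [H] dominates the $W^{\gamma,2}$ norm, so it blows up too.

### Previous work

Chang, Ding and Ye [CDY] proved deterministic blow-up. Their subsolution is a shrinking harmonic map plus a second arctangent profile of size $r^{1+\epsilon}$.

The only proof of Theorem 1 that I know of is Hocquet's. It follows the control strategy of de Bouard and Debussche [dBD] and has four parts.

1. Weighted Fourier–Bessel estimates and an expansion of $Ab(h)$ give the local theory and (2).
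2. The subsolution of [CDY], a weak comparison principle and a case analysis of exit times give blow-up data for each fixed small noise path.
3. Continuous dependence and Baire's theorem make these data uniform over an open set of paths.
4. Exact controllability and the Markov property extend the result to arbitrary initial data.

Among later related results, Glogić, Hofmanová and Luongo [GHL] prove an analogue for supercritical wave maps, using stability of blow-up and irreducibility. Xiang [X] uses the profile of [CDY] to force arbitrarily fast blow-up of nonnegative data by a deterministic boundary control.

### What is new

We show directly that $\tau\le T$ whenever
$$Z\ge -r\ \text{ on }[0,T]\times[0,1],\qquad Z\ge Mr\ \text{ on }[T/2,T]\times[0,1/2],\tag{3}$$
with an explicit constant $M$. This replaces parts 2–4 above. The barrier runs through a one-parameter family of harmonic maps that starts below any bounded datum, so the solution need not first be steered anywhere. Its correction term $r^{3/2}$ is handled by the linear operator $A$ alone. Part 1 reduces to textbook theory after a change of variables.

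The barrier also gives a stronger result.

**Theorem 2.** *Suppose only that $\phi\neq0$. Then the conclusions of Theorem 1 hold, and $\mathbb P(\tau<\infty)=1$ for every $h_0\in V_\beta$.*

So one Brownian motion is enough. In particular, it does not matter in which space the adjoint in Theorem 1 is taken. Almost sure blow-up was left open in [H, Closing remark 3.1].

The idea of correcting a shrinking harmonic map comes from [CDY]. Subtracting $Z$ and using the monotonicity of $b$ both appear in [H]. The substitution $h=rf$ is classical for corotational maps and is used, for example, in [GHL]. No result of these papers is used below.

## 2. The local solution

Let $X=\{rf: f\in C[0,1],\ f(1)=0\}$, with norm $\|h\|_X=\sup_{0<r\le1}|h(r)|/r$. We write $\|\cdot\|_\infty$ for the ordinary supremum norm.

Regard $f=h/r$ as a radial function on the unit ball $B\subset\mathbb R^4$. Up to a constant, this identifies $H$ isometrically with the radial part of $L^2(B)$. We have $A(rf)=r(f_{rr}+3f_r/r)$, and the $e_j/r$ are the radial Dirichlet eigenfunctions of $B$. Thus $A$ becomes the Dirichlet Laplacian. The spaces $V_1$, $V_2$ and $X$ become the radial parts of $W^{1,2}_0(B)$, $W^{2,2}\cap W_0^{1,2}(B)$ and $C_0(B)$.

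In particular, $S(t)$ is a strongly continuous contraction semigroup on $X$. Also $V_\beta\hookrightarrow X$, because $W^{\beta,2}(B)\hookrightarrow C(\overline B)$ for $\beta>2$.

**Lemma 3.** *For every path $Z\in C([0,\infty);V_\beta)$ with $Z(0)=0$, equation (1) has a unique maximal solution $h\in C([0,\tau);V_\beta)$. If $\tau<\infty$, then $\limsup_{t\uparrow\tau}\|h(t)\|_X=\infty$. The continuous function $v=h-Z$ satisfies*
$$v_t=Av+b(h),\qquad v(0,r)=h_0(r),\qquad v(t,1)=0,\tag{4}$$
*and the differential equation holds classically for $0<t<\tau$ and $0<r<1$.*

*Proof.* In the variable $f$, the nonlinearity is
$$N(x,f)=\frac{b(rf)}{r}=2\int_0^f\frac{\sin^2(|x|s)}{|x|^2}\,ds .$$
This is smooth on $\mathbb R^4\times\mathbb R$, and $N(x,0)=0$. So $b:X\to X$ is Lipschitz on bounded sets. Picard iteration gives a unique maximal solution $h\in C([0,\tau);X)$, which is unbounded in $X$ if $\tau<\infty$. Since $V_\beta\hookrightarrow X$, it remains only to prove regularity on $[0,\tau)$.

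By the chain rule, $b$ maps bounded subsets of $X\cap V_j$ to bounded subsets of $V_j$ for $j=0,1,2$. For $j=2$, the term $N_{ff}\nabla f\otimes\nabla f$ is controlled by the embedding $W^{2,2}(B)\hookrightarrow W^{1,4}(B)$.

Let $I(t)$ be the integral in (1). The spectral theorem gives $\|S(t)\|_{V_j\to V_\gamma}\le Ct^{-(\gamma-j)/2}$ for $\gamma\ge j$. Hence, for $j=0,1,2$,
$$h\in C([0,\tau);V_j)\quad\Longrightarrow\quad I\in C([0,\tau);V_\gamma)\ \text{ for all }\gamma<j+2 .$$
The other two terms in (1) are continuous in $V_\beta$, so we may apply this with $j=0$, then $j=1$, then $j=2$. We obtain $h\in C([0,\tau);V_\beta)$ and $v=S(\cdot)h_0+I\in C((0,\tau);V_3)$.

It follows that $v_t=Av+b(h)$ in $H$, with $Av\in C((0,\tau);V_1)$. The one-dimensional Sobolev embedding makes $Av$ continuous in $(t,r)$ for $t,r>0$. Thus $v$ is $C^1$ in $t$ and $C^2$ in $r$ there. ∎

By the Picard construction, $h$ is adapted and $\tau$ is a stopping time.

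**Proof of (2).** Since $h(t,0)=0$ and $|\partial_ru|=|h_r|$, for $\gamma>2$ we have
$$\|h\|_X\le\|h_r\|_\infty\le\|\nabla u\|_\infty\le C_\gamma\|u\|_{W^{\gamma,2}(\mathbb D)} .$$
Now apply Lemma 3. No non-degeneracy of $\phi$ is needed. ∎

## 3. The barrier

For $\sigma=k\pi+\theta$, with $k\in\mathbb Z$ and $0\le\theta<\pi$, define
$$\Psi_\sigma(r)=k\pi+2\arctan\!\big(r\tan^2(\theta/2)\big),\qquad 0<r\le1 .$$
As $\sigma$ goes from $k\pi$ to $(k+1)\pi$, one bubble shrinks into the origin. Differentiating $r\,\partial_r\Psi_\sigma=\sin(\Psi_\sigma-k\pi)$ gives $(r\partial_r)^2\Psi_\sigma=\frac12\sin2\Psi_\sigma$, that is,
$$A\Psi_\sigma+b(\Psi_\sigma)=0.\tag{5}$$
With $y=\sqrt r\,\tan(\theta/2)$ we compute
$$0\le\partial_\sigma\Psi_\sigma=\frac{2}{\sqrt r}\cdot\frac{ry+y^3}{1+y^4}\le\frac2{\sqrt r},\tag{6}$$
because $1+y^4-y-y^3=(1-y)(1-y^3)\ge0$.

The pieces join continuously, with $\Psi_{k\pi}\equiv k\pi$, and the derivative in (6) tends to $0$ as $\theta\to0$ or $\theta\to\pi$. So $\Psi$ is continuous on $\mathbb R\times(0,1]$, and it is $C^1$ and nondecreasing in $\sigma$.

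**Lemma 4.** *Let $0\le t_1<t_2<\tau$, $0<\rho\le1$ and $L\in\mathbb R$. Suppose that $Z\ge-Lr$ on $Q=[t_1,t_2]\times(0,\rho]$. Let $\sigma(t)$ be affine with slope $K\ge0$ and $\sigma(t_1)<\pi$, and put*
$$\psi(t,r)=\Psi_{\sigma(t)}(r)+Lr+2Kr^{3/2}.$$
*If $\psi\le v$ on the sides $t=t_1$ and $r=\rho$ of $Q$, then $\psi\le v$ on $Q$, and $\sigma(t_2)<\pi$.*

*Proof.* Write $\Psi=\Psi_{\sigma(t)}$ and $w=\psi-v$. Since $v=h-Z\le h+Lr$,
$$\Psi-h\le w.\tag{7}$$
We have $Ar=0$ and $Ar^{3/2}=\frac54r^{-1/2}$. So (4), (5) and (6) give
$$w_t-Aw=K\Big(\partial_\sigma\Psi-\frac{5}{2\sqrt r}\Big)+b(\Psi)-b(h)\le b(\Psi)-b(h).$$

First suppose that $\sigma(t_2)<\pi$. Then there is a constant $C$ such that $\Psi$, $|h|$ and $w$ are all at most $Cr$ on $Q$. The derivative $b'(a)=2r^{-2}\sin^2a$ is nonnegative, and it is at most $2C^2$ for $|a|\le Cr$. Therefore $b(\Psi)-b(h)\le2C^2(\Psi-h)_+$, and (7) yields
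$$w_t-Aw\le2C^2w_+.\tag{8}$$
Suppose $w$ is positive somewhere. Since $w\le Cr$, the function $e^{-2C^2t}w$ attains a positive maximum on $Q$. By hypothesis, this happens at a point with $t>t_1$ and $0<r<\rho$. There $w_t\ge2C^2w$ and $Aw\le-w/r^2<0$, contradicting (8). So $w\le0$ on $Q$.

Now suppose that $\sigma(t_3)=\pi$ for some $t_3\in(t_1,t_2]$. The case just proved and (7) give $h(t,r)\ge\Psi_{\sigma(t)}(r)$ for $t_1\le t<t_3$. Letting $t\uparrow t_3$, we get $h(t_3,r)\ge\pi$ for all $r\in(0,\rho]$. This is impossible, since $h(t_3)\in X$. ∎

## 4. Proof of Theorem 1

Choose an integer $k$ with $k\pi\ge\|h_0\|_\infty+1$, and set
$$K=\frac{2(k+1)\pi}{T},\qquad M=2K+2(k+1)\pi .$$

**The event (3) forces $\tau\le T$.** Suppose that (3) holds and $\tau>T$.

Apply Lemma 4 on $[0,T]\times(0,1]$ with $L=1$ and the constant function $\sigma\equiv-k\pi$. The barrier is $\psi=-k\pi+r\le-\|h_0\|_\infty$, which lies below $v$ at $t=0$ and at $r=1$. Hence $v\ge-k\pi$ on $[0,T]\times(0,1]$.

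Apply Lemma 4 again, on $[T/2,T]\times(0,1/2]$, with $L=-M$ and with $\sigma$ going from $-k\pi$ to $\pi$. The slope is $K$, so
$$\psi\le\Psi_{\sigma(t)}-2(k+1)\pi r .$$
At $t=T/2$ this is at most $\Psi_{-k\pi}=-k\pi\le v$. At $r=1/2$ it is at most $\pi-(k+1)\pi=-k\pi\le v$. The lemma gives $\sigma(T)<\pi$, a contradiction.

**The event (3) has positive probability.** For $g\in X$, put $\zeta_g(t)=\int_0^tS(s)g\,ds$. We use the standard fact that
$$\mathbb P\Big(\sup_{t\le T}\|Z(t)-\zeta_g(t)\|_X<\varepsilon\Big)>0\qquad\text{for all }g\in\operatorname{Ran}\phi,\ \varepsilon>0.\tag{9}$$
To see this, write $g=\phi a$. The Cameron–Martin shift $W(t)\mapsto W(t)-ta$ preserves null sets and turns $Z$ into $Z-\zeta_g$, so we may take $g=0$. By separability, the law of $Z$ charges some open ball of radius $\varepsilon/2$ in $C([0,T];X)$. If $Z'$ is an independent copy, then $Z-Z'$ therefore has norm less than $\varepsilon$ with positive probability. Since $(Z-Z')/\sqrt2$ has the law of $Z$, (9) follows.

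The function $e_1/r$ is continuous and positive on $[0,1)$. So, for large $\kappa$,
$$\zeta_{\kappa e_1}(t)=\kappa x_1^{-2}\big(1-e^{-x_1^2t}\big)e_1$$
is nonnegative everywhere and at least $(M+1)r$ on $[T/2,T]\times[0,1/2]$. By density, choose $g\in\operatorname{Ran}\phi$ with $\|g-\kappa e_1\|_X\le1/(2T)$. Then $\|\zeta_g(t)-\zeta_{\kappa e_1}(t)\|_X\le1/2$ for $t\le T$. On the event in (9) with $\varepsilon=1/2$, we thus have $Z\ge\zeta_{\kappa e_1}-r$, which implies (3).

Together with (2), proved in Section 2, this completes the proof of Theorem 1. ∎

## 5. Complement: proof of Theorem 2

Assume only that $\phi\ne0$. We already have (2). Below we use the bound $|\Psi_\sigma-\sigma|\le\pi$, which is clear from the definition.

### Any nonzero noise suffices

**Proposition 5.** *For all $R,T>0$ there is an event of positive probability, determined by $Z|_{[0,T]}$, on which $\tau\le T$ for every $h_0\in V_\beta$ with $\|h_0\|_\infty\le R$.*

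The idea is that under a large force the solution follows the planar heat equation away from the origin. This supplies the boundary inequality in Lemma 4.

*Proof.* We may assume $T\le1$. Take $g\in\operatorname{Ran}\phi$ with $\|g\|_X=1$. Let $\Delta=\partial_r^2+r^{-1}\partial_r$, and let $P_t$ be the Dirichlet heat semigroup of $\mathbb D$. Put $\zeta=\zeta_g$ and $Y(t)=\int_0^tP_sg\,ds$. These functions are continuous and vanish at $t=0$ and at $r=1$. For $t\le T$,
$$|\zeta|\le r,\qquad|Y|\le1,\qquad\zeta_t=A\zeta+g,\qquad Y_t=\Delta Y+g .$$
The equations hold classically for $r>0$, since $g$, $\zeta_t=S(t)g$ and $Y_t=P_tg$ are continuous.

*Choice of constants.* Expand $g=\sum_ja_jJ_0(\nu_jr)$ in the radial Dirichlet eigenfunctions of $\mathbb D$, with $\nu_1<\nu_2<\cdots$. Then $Y_t(t,0)=\sum_ja_je^{-\nu_j^2t}$ is analytic for $t>0$. It is not identically zero, since its first nonzero term dominates as $t\to\infty$. So $Y(\cdot,0)$ does not vanish identically on $(0,T)$.

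Replacing $g$ by $-g$ if necessary, we find $0<t_1<t_2\le T$ and $\delta,\rho\in(0,1)$ such that $Y\ge3\delta$ on $[t_1,t_2]\times[0,\rho]$. Decrease $\rho$, and then choose $\eta\in(0,\rho)$, so that
$$\rho\Big(2+\frac8{t_2-t_1}\Big)\le\frac\delta2,\qquad\frac{4\log\rho}{\log\eta}\le\delta.\tag{10}$$
Let $M$ be sufficiently large in terms of $R$, $\delta$ and $\eta$. By (9), the event
$$|Z-M\zeta|\le r\quad\text{on }[0,T]\times[0,1]$$
has positive probability. Suppose that it occurs and that $\tau>T$.

*Step 1: a global lower bound.* Apply Lemma 4 on $[0,T]\times(0,1]$ with $L=M+1$ and $\sigma\equiv-k\pi$, where $k$ is the least integer with $k\pi\ge R+M+1$. As in Section 4, we get $v\ge-k\pi\ge-2M$.

*Step 2: the bound at $r=\rho$.* The function $q=v+M\zeta-MY$ satisfies $q\ge-4M$, $q(0,r)\ge-R$ and $q(t,1)=0$. By (4),
$$q_t-\Delta q=\frac{Z-M\zeta-\frac12\sin2h}{r^2}\ge-\frac2{r^2}.$$
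On $[\eta,1]$, the function
$$\ell(r)=-R-4M\frac{\log r}{\log\eta}+\log^2r-\log^2\eta$$
satisfies $-\Delta\ell=-2/r^2$, $\ell\le-R$ and $\ell(\eta)\le-4M$. The maximum principle for the heat equation gives $q\ge\ell$ on $[0,T]\times[\eta,1]$. By (10), for $t\in[t_1,t_2]$,
$$v(t,\rho)\ge(3\delta-\rho-\delta)M-R-\log^2\eta\ge\delta M .$$

*Step 3: contradiction.* Apply Lemma 4 on $[t_1,t_2]\times(0,\rho]$, with $L=2M$ and with $\sigma$ going from $\pi-4M$ to $\pi$. By (10), $\psi\le\Psi_{\sigma(t)}+\delta M/2$. Hence
$$\psi(t_1,r)\le2\pi-4M+\tfrac12M\le-2M\le v(t_1,r),$$
$$\psi(t,\rho)\le\pi+\tfrac12\delta M\le\delta M\le v(t,\rho).$$
The lemma gives $\sigma(t_2)<\pi$, a contradiction. ∎

### Blow-up is almost sure

Put $L=\sup_{t\le4}\|Z(t)\|_X$. As the norm of a Gaussian vector in a separable Banach space, $L$ has finite mean, by Fernique's theorem [DZ, Ch. 2]. We claim that
$$\tau>4\quad\Longrightarrow\quad\|h(4)\|_\infty\le\tfrac12\|h_0\|_\infty+L+2\pi.\tag{11}$$
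Let $R_0=\|h_0\|_\infty$. Apply Lemma 4 on $[0,4]\times(0,1]$, with slope $K=R_0/4$ and $\sigma(4)=-\pi-L-R_0/2$. Its hypothesis holds because
$$\psi\le\sigma(t)+\pi+L+R_0/2=-R_0(1-t/4).$$
By (7), $h(4)\ge\Psi_{\sigma(4)}\ge-R_0/2-L-2\pi$. The symmetry $(h,Z)\mapsto(-h,-Z)$ gives the upper bound, proving (11).

On $\{\tau>4n\}$, the function $h(4n+\cdot)$ is the maximal solution of (1) with datum $h(4n)$ and noise path $Z(4n+t)-S(t)Z(4n)$. This path has the law of $Z$ and is independent of the past up to time $4n$. Put
$$m_n=\mathbb E\big[\|h(4n)\|_\infty\,;\ \tau>4n\big].$$
By (11), $m_{n+1}\le\frac12m_n+\mathbb EL+2\pi$. So $m=\sup_nm_n$ is finite.

Fix $R>0$, and let $p_R>0$ be the probability of the event in Proposition 5 with $T=4$. Independence and Markov's inequality give
$$\mathbb P(4n<\tau\le4n+4)\ \ge\ p_R\,\mathbb P\big(\tau>4n,\ \|h(4n)\|_\infty\le R\big)\ \ge\ p_R\Big(\mathbb P(\tau=\infty)-\frac mR\Big).$$
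The left side tends to $0$ as $n\to\infty$, so $\mathbb P(\tau=\infty)\le m/R$. Letting $R\to\infty$ proves Theorem 2. ∎
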